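\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\mn{\mathcal N}
\def\ma{\mathcal A}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}

\begin{document}

\title[A short proof of the Talbot effect for cubic NLS]{A short proof of the Talbot effect for the periodic cubic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdo\u gan and Tzirakis showed that the solution of the periodic cubic Schr\"odinger equation (NLS) with data of bounded variation is continuous at irrational times and, for rough data, has a graph of dimension $\frac32$ at almost every time. We give an elementary proof. Their trilinear estimate in Bourgain spaces is replaced by one integration by parts, after which the nonlinear term is dominated by a perfect square. The facts needed about the linear evolution are also proved, without Diophantine approximation.
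\end{abstract}

\maketitle

\section{Introduction}

Light that has crossed a periodic grating reproduces the image of the grating at regular distances, as Talbot \cite{talbot} discovered in 1836. Berry and Klein \cite{BK} described this effect through the free Schr\"odinger equation on the circle. A step function evolves into another step function at rational times and into a fractal curve at irrational times, and Berry \cite{berry} predicted that the dimension of this curve is typically $\frac32$.

For the linear equation with data of bounded variation, the continuity at irrational times is a theorem of Oskolkov \cite{osk}. The dimension was computed by Rodnianski \cite{rod}, building on \cite{KR}. The simulations of Chen and Olver \cite{CO} indicated that a nonlinearity does not destroy this picture, and Erdo\u gan and Tzirakis \cite{ET} confirmed it for the cubic NLS. For later results on this and other equations see, e.g., \cite{CET,manakov,chen}.

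The purpose of this note is to give a simpler proof of the theorem of \cite{ET}. Throughout, dimension means upper Minkowski dimension\footnote{That is, $\limsup_{\delta\to0}\log n(\delta)/\log(1/\delta)$, where $n(\delta)$ is the least number of discs of radius $\delta$ that cover the set.}, and pointwise statements refer to a suitable representative of the $L^2$ function $u(\cdot,t)$.

\begin{theorem}[\cite{ET}]\label{main}
Let $g$ be a function of bounded variation on $\T=\R/2\pi\Z$, and let $u$ be the solution of
$$
iu_t+u_{xx}+|u|^2u=0,\qquad u(x,0)=g(x),\qquad x\in\T,\ t\in\R.
$$
i) If $\frac t{2\pi}\notin\Q$, then $u(\cdot,t)$ is continuous. If $\frac t{2\pi}\in\Q$, then $u(\cdot,t)$ is bounded and its set of discontinuities is at most countable. If $g$ is continuous, then $u\in C^0_tC^0_x$.\\
ii) Suppose also that $g\notin H^s$ for every $s>\frac12$. Then, for almost every $t$, at least one of the graphs of $\Re u(\cdot,t)$ and $\Im u(\cdot,t)$ has dimension $\frac32$.
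\end{theorem}

As in \cite{ET}, the main point is that $u$ differs from a linear solution by a smoother function. In \cite{ET} this comes from a trilinear $X^{s,b}$ estimate, which is proved by a case analysis of the frequencies and then iterated over short time intervals. A second proof of the smoothing, with a larger gain, was given by Erdo\u gan, G\"urel and Tzirakis \cite{EGT}, and it is the closest to ours. It integrates by parts in time, a method developed in \cite{BIT} for KdV and in \cite{GKO} for NLS. For data with jumps, however, it still needs an $X^{s,b}$ estimate, now for quintic terms.

We use the same integration by parts, but we measure the outcome in a weighted $\ell^1$ norm instead of a Sobolev norm. One of the three factors in the nonlinearity can then be discarded, and what remains is the square of a single convolution. No space-time norms, frequency cases, or iteration in time are needed.

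Apart from textbook Fourier analysis, the only result we quote is the wellposedness theorem that defines $u$. A reader who accepts the linear theorems of Oskolkov and Rodnianski, as is done in \cite{ET}, may stop after Section~\ref{sec:nl}. The last two sections give short proofs of what we need from them.

\section{Earlier results and the proof of Theorem~\ref{main}}

We write $\widehat f(k)=\frac1{2\pi}\int_\T f(x)e^{-ikx}dx$ and $\la k\ra=(1+k^2)^{1/2}$. For a sequence $a$ we put $\|a\|_{h^s}^2=\sum_k\la k\ra^{2s}|a_k|^2$, so that $\|f\|_{H^s}=\|\widehat f\|_{h^s}$. The derivative $dg$ of the data is a finite measure on $\T$, and
\begin{equation}\label{bv}
\widehat g(k)=\frac1{2\pi ik}\int_\T e^{-iky}\,dg(y),\qquad k\neq0.
\end{equation}
Hence $g\in H^s$ for all $s<\frac12$. By Bourgain's theorem \cite{bourgain}, the equation is globally wellposed in $L^2$, the $L^2$ norm is conserved, and $u\in C(\R;H^s)$ whenever $g\in H^s$, $s\geq0$. In our case this gives
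\begin{equation}\label{gwp}
u\in C(\R;H^s)\quad\text{for all } 0\le s<\tfrac12.
\end{equation}
Following \cite{ET}, we define $\mn$ by
$$
u=e^{iPt}v+\mn,\qquad v=e^{it\partial_{xx}}g,\qquad P=2\sum_k|\widehat g(k)|^2.
$$

\begin{theorem}\label{smooth}
For all $0<\beta<1$ and $T>0$,
$$
\sup_{|t|\leq T}\ \sum_k\la k\ra^\beta|\widehat\mn(k,t)|<\infty.
$$
\end{theorem}

In particular, the Fourier series of $\mn$ converges uniformly on $\T\times[-T,T]$. Its terms are continuous by \eqref{gwp}. Since $|e^{ikh}-1|\leq2|kh|^\beta$ and $\ell^1\subset\ell^2$, we conclude that
\begin{equation}\label{reg}
\mn\in C(\T\times\R),\qquad \mn(\cdot,t)\in C^\beta\cap H^\beta\quad\text{for all } t\in\R,\ 0<\beta<1.
\end{equation}

The next two theorems concern the linear part. They are due to Oskolkov and to Rodnianski, respectively.

\begin{theorem}[\cite{osk}]\label{cont}
Let $J$ be the set of atoms of $dg$. Then $v$ is bounded on $\T\times\R$, and it is jointly continuous at every point outside the set $(J+2\pi\Q)\times2\pi\Q$.
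\end{theorem}

\begin{theorem}[\cite{rod}]\label{holder}
For almost every $t$, we have $v(\cdot,t)\in C^\alpha$ for all $0<\alpha<\frac12$.
\end{theorem}

The set $J$ is at most countable, and it is empty if $g$ is continuous. Thus part i) of Theorem~\ref{main} follows at once from \eqref{reg} and Theorem~\ref{cont}.

For part ii) we use the following lemma. It is a direct form of the argument in \cite{rod,CET}, which passes through Besov spaces and a theorem of Deliu and Jawerth \cite{DJ}.

\begin{lemma}\label{dim}
Let $f:\T\to\R$ belong to $C^\alpha$ for all $0<\alpha<\frac12$, and let $D$ be the dimension of its graph. Then $D\leq\frac32$. If $D<\frac32$, then $f\in H^s$ for some $s>\frac12$.
\end{lemma}

\begin{proof}
Divide $\T$ into equal closed intervals of length $\delta$, and let $V(\delta)$ be the sum of the oscillations of $f$ on these intervals. Counting column by column, the number of $\delta$-discs needed to cover the graph is comparable to $\delta^{-1}(1+V(\delta))$. Since $V(\delta)\les\delta^{\alpha-1}$ for all $\alpha<\frac12$, we get $D\leq\frac32$.

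If $D<\frac32$, then $V(\delta)\les\delta^{-\gamma}$ for some $0<\gamma<\frac12$. Choose $\alpha\in(\gamma,\frac12)$. The difference $f(\cdot+\delta)-f$ has $L^\infty$ norm $\les\delta^\alpha$ and $L^1$ norm at most $2\delta V(\delta)$. Take $\delta=\frac\pi{2N}$ with $N$ dyadic, so that $|e^{ik\delta}-1|\geq1$ for $N\leq|k|<2N$. Then
$$
\sum_{N\leq|k|<2N}|\widehat f(k)|^2\les\|f(\cdot+\delta)-f\|_{L^2}^2\les N^{-(1+\alpha-\gamma)}.
$$
Hence $f\in H^s$ whenever $2s<1+\alpha-\gamma$.
\end{proof}

By \eqref{reg} and Theorem~\ref{holder}, the lemma applies to $\Re u(\cdot,t)$ and $\Im u(\cdot,t)$ for almost every $t$. If at such a time neither graph has dimension $\frac32$, then $u(\cdot,t)\in H^s$ for some $s\in(\frac12,1)$. By \eqref{reg}, $v(\cdot,t)\in H^s$ as well. Since $|\widehat v(k,t)|=|\widehat g(k)|$, this means $g\in H^s$, contrary to the hypothesis. This proves part ii).

\section{Proof of Theorem~\ref{smooth}}\label{sec:nl}

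Fix $T>0$. Let $\ma$ be the vector space of time dependent sequences $a(t)$ such that
$$
\sup_{|t|\leq T}\|a(t)\|_{h^s}<\infty\quad\text{for all } 0\leq s<\tfrac12.
$$
It contains the sequence $\la k\ra^{-1}$, and by \eqref{gwp} it contains $u_k(t):=\widehat u(k,t)$. We need the familiar fact that $\bigcap_{s<1/2}H^s$ is an algebra.

\begin{lemma}\label{alg}
If $0\leq s<\frac12$ and $\frac14+\frac s2<\sigma<\frac12$, then $\|a*b\|_{h^s}\les\|a\|_{h^\sigma}\|b\|_{h^\sigma}$. In particular, $\ma$ is closed under convolution.
\end{lemma}

\begin{proof}
The larger of $\la j\ra$ and $\la k-j\ra$ is at least $\la k\ra/2$. Since $\sigma>s$ and $4\sigma-2s>1$,
$$
\sum_j\frac{\la k\ra^{2s}}{\la j\ra^{2\sigma}\la k-j\ra^{2\sigma}}\les\sum_j\frac1{\min(\la j\ra,\la k-j\ra)^{4\sigma-2s}}\les1.
$$
By Cauchy--Schwarz, $\la k\ra^{2s}|(a*b)_k|^2\les\sum_j\la j\ra^{2\sigma}|a_j|^2\la k-j\ra^{2\sigma}|b_{k-j}|^2$. Now sum in $k$.
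\end{proof}

In terms of Fourier coefficients the equation reads
$$
u_k'=-ik^2u_k+i\sum_{m,n}u_{k+m}u_{k+n}\overline{u_{k+m+n}}.
$$
The sum is a triple convolution. By Lemma~\ref{alg} and \eqref{gwp}, it is continuous in $t$, and it belongs to $\ma$ even when each term is replaced by its modulus. By conservation of the $L^2$ norm, the terms with $mn=0$ add up to $Pu_k-|u_k|^2u_k$. Therefore the $C^1$ functions $a_k=e^{i(k^2-P)t}u_k$ satisfy
\begin{equation}\label{ode}
a_k'=-i|a_k|^2a_k+i\sum_{mn\neq0}e^{2imnt}\,a_{k+m}a_{k+n}\overline{a_{k+m+n}},
\end{equation}
and both $a$ and $a'$ belong to $\ma$. Using Lemma~\ref{alg} once more, so do
$$
b_k=|a_k|+|a_k'|\qquad\text{and}\qquad B_k=\sum_m\frac{b_{k+m}}{\la m\ra}.
$$
In particular, $b_k(t)\leq C$ for all $k$ and all $|t|\leq T$.

Consider one product $A=a_{k+m}a_{k+n}\overline{a_{k+m+n}}$ in \eqref{ode}. We discard its last factor:
$$
|A|+|A'|\leq b_{k+m}b_{k+n}b_{k+m+n}\leq C\,b_{k+m}b_{k+n}.
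$$
For $|t|\leq T$, an integration by parts and the bound $2|mn|\geq\la m\ra\la n\ra$ give
$$
\Big|\int_0^te^{2imnr}A(r)\,dr\Big|\leq\frac1{\la m\ra\la n\ra}\Big(|A(0)|+|A(t)|+\int_{-T}^T|A'(r)|\,dr\Big).
$$
Now integrate \eqref{ode} term by term, which Fubini's theorem allows. The sums in $m$ and $n$ separate, and $|a_k|^3\leq Cb_k^2$ is accounted for by the term $m=n=0$ of $B_k^2$. We obtain
$$
|\widehat\mn(k,t)|=|a_k(t)-a_k(0)|\leq C\Big(B_k(0)^2+B_k(t)^2+\int_{-T}^TB_k(r)^2\,dr\Big).
$$
Multiplying by $\la k\ra^\beta$ and summing,
$$
\sum_k\la k\ra^\beta|\widehat\mn(k,t)|\leq C(2+2T)\sup_{|r|\leq T}\|B(r)\|_{h^{\beta/2}}^2.
$$
This is finite since $B\in\ma$ and $\beta<1$, and Theorem~\ref{smooth} is proved.

\section{Proof of Theorem~\ref{cont}}

Oskolkov's proof covers all polynomial dispersion relations and rests on Vinogradov's method for exponential sums. In the quadratic case one can use the inversion formula for the theta function instead. This idea goes back to Hardy and Littlewood \cite{HL}. Integrated forms of the formula, similar to \eqref{fe} below, were used by Duistermaat \cite{duis} for Riemann's function and by Rivoal and Seuret \cite{RS} for one-sided series. We read it as a fixed point equation.

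For $\tau\in\R$, define an odd function in $L^2(\R/\Z)$ by
$$
K_\tau(y)=\sum_{n\neq0}\frac{e^{2\pi iny-\pi in^2\tau}}{2\pi in}.
$$
Let $X$ be the Banach space, under the supremum norm, of bounded functions on $\R^2$ that are continuous at every point outside $\Q^2$. Such functions are Borel measurable.

\begin{proposition}\label{kernel}
There is $F\in X$, of period $1$ in the first variable, such that for every $\tau$ we have $F(\cdot,\tau)=K_\tau$ almost everywhere.
\end{proposition}

This implies Theorem~\ref{cont}. Indeed, comparing Fourier coefficients with the help of \eqref{bv}, we see that $v$ is represented by the bounded function
$$
v(x,t)=\widehat g(0)+\int_\T F\Big(\frac{x-y}{2\pi},\frac t\pi\Big)\,dg(y).
$$
If $(x,t)\notin(J+2\pi\Q)\times2\pi\Q$, then the points $y$ for which the argument of $F$ lies in $\Q^2$ form a countable, possibly empty, set that contains no atom of $dg$. This set is $|dg|$-null, so $v$ is continuous at $(x,t)$ by dominated convergence.

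\begin{proof}[Proof of Proposition~\ref{kernel}]
Let $\tau\neq0$ and $\phi_n(y)=e^{\pi i(y+n)^2/\tau}$. The classical theta inversion formula\footnote{Let $w=\epsilon+i\tau$, $\epsilon\downarrow0$, in the Poisson summation formula $\sum_ne^{2\pi iny-\pi n^2w}=w^{-1/2}\sum_ne^{-\pi(y+n)^2/w}$, with the principal square root. Paired with a test function, the terms on both sides are $O(\la n\ra^{-2})$ uniformly in $\epsilon\leq1$, by two integrations by parts.} states that, as distributions,
$$
1+K_\tau'=(i\tau)^{-1/2}\sum_{n\in\Z}\phi_n.
$$
We claim that for almost every $y\in(-1,1)$,
\begin{equation}\label{fe}
K_\tau(y)=E(y,\tau)+M(y,\tau)\,K_{-1/\tau}(y/\tau),
\end{equation}
where, with $c=\tau(i\tau)^{-1/2}$, we have set $M(y,\tau)=c\,\phi_0(y)$ and
$$
E(y,\tau)=-y+\frac c\tau\int_0^y\phi_0(z)\,dz+\frac c{2\pi i}\sum_{n\neq0}\Big(\int_0^y\frac{\phi_n(z)\,dz}{(z+n)^2}-\frac{y\,\phi_n(y)}{n(y+n)}\Big).
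$$
To check this, note that the last term of \eqref{fe} equals $\frac c{2\pi i}\sum_{n\neq0}\phi_n(y)/n$, with convergence in $L^2(-1,1)$. Moreover, $\frac1n-\frac y{n(y+n)}=\frac1{y+n}$ and
$$
\frac d{dy}\Big(\frac{\phi_n(y)}{y+n}+\int_0^y\frac{\phi_n(z)\,dz}{(z+n)^2}\Big)=\frac{2\pi i}\tau\,\phi_n(y).
$$
So the two sides of \eqref{fe} have the same distributional derivative. Both are odd, hence they are equal. For $\tau=0$ we put $E(y,0)=\frac12\operatorname{sgn}y-y$ and interpret any term containing $M$ as zero. Then \eqref{fe} is the Fourier expansion of the sawtooth function.

On the square $S=[-\frac34,\frac34]^2$ we have $|M|=|\tau|^{1/2}\leq\frac{\sqrt3}2$. Also, $E$ is bounded on $S$ and continuous except at the origin. Indeed, its last term is $O(|\tau|^{1/2})$, with summands that are $O(n^{-2})$ uniformly on $S$. Its middle term is the Fresnel integral
$$
e^{\mp\pi i/4}\int_0^{y/\sqrt{|\tau|}}e^{\pm\pi iz^2}dz,\qquad\pm=\operatorname{sgn}\tau,
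$$
which is bounded and tends to $\frac12\operatorname{sgn}y$ as $|y|/\sqrt{|\tau|}\to\infty$.

Since $n^2-n$ is even, $K_\tau(y)$ is invariant under translations of $(y,\tau)$ by the lattice $\Lambda=\{(l+\frac j2,j):l,j\in\Z\}$. Choose a continuous $\psi\geq0$, supported in $[-\frac23,\frac23]$, whose integer translates add up to $1$. Then the $\Lambda$-translates of $\psi(y)\psi(\tau)$ also add up to $1$. For $F\in X$ and $p\in\R^2$, define
$$
\Gamma F(p)=\sum_{(y,\tau)\in(p+\Lambda)\cap S}\psi(y)\psi(\tau)\Big[E(y,\tau)+M(y,\tau)\,F\Big(\frac y\tau,-\frac1\tau\Big)\Big].
$$
Translations by $\Lambda$ and the map $(y,\tau)\mapsto(\frac y\tau,-\frac1\tau)$ send points outside $\Q^2$ to points outside $\Q^2$, and $M\to0$ as $\tau\to0$. Hence $\Gamma$ maps $X$ into $X$. It is a contraction, with constant $\frac{\sqrt3}2$. Let $F$ be its fixed point, which is $\Lambda$-periodic.

It remains to show that $F(\cdot,\tau_0)=K_{\tau_0}$ almost everywhere. For rational $\tau_0$ we use induction on its reduced denominator $q$. Any nonzero $\tau$ in the sum for $\Gamma F(y_0,\tau_0)$ is of the form $r/q$ with $0<|r|<q$ (there is none if $q=1$), so $-1/\tau$ has a smaller denominator. By the induction hypothesis and \eqref{fe}, for almost every $y_0$ each bracket equals $K_\tau(y)=K_{\tau_0}(y_0)$. The weights add up to $1$, so $F(y_0,\tau_0)=K_{\tau_0}(y_0)$. For irrational $\tau_0$, take rationals $\tau_j\to\tau_0$. Then $F(\cdot,\tau_j)\to F(\cdot,\tau_0)$ pointwise and $K_{\tau_j}\to K_{\tau_0}$ in $L^2$, so the limits agree almost everywhere.
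\end{proof}

\section{Proof of Theorem~\ref{holder}}

The proof in \cite{CET} combines Weyl's inequality with the Khinchin--L\'evy theorem on continued fractions. It is enough to perform Weyl's differencing step and then integrate in $t$. For dyadic $N\geq1$, let
$$
W_N(x,t)=\sum_{N\leq n<2N}\frac{e^{i(nx-n^2t)}}n.
$$
Expanding the square, we have
\begin{align*}
\sup_x|W_N(x,t)|^2&\leq\frac1N+2\sum_{h=1}^{N-1}\Big|\sum_{n=N}^{2N-1-h}\frac{e^{-2inht}}{n(n+h)}\Big|\\
&\leq\frac1N+\frac2{N^2}\sum_{h=1}^{N-1}\min\Big(N,\frac1{|\sin ht|}\Big).
\end{align*}
The second line follows by summation by parts, because the weights $\frac1{n(n+h)}$ decrease and are at most $N^{-2}$. The integral of each minimum over $[0,2\pi]$ does not depend on $h$ and is $O(\log2N)$. Thus, for $0<\alpha<\frac12$,
$$
\int_0^{2\pi}\sum_NN^{2\alpha}\sup_x|W_N(x,t)|^2\,dt\les\sum_NN^{2\alpha-1}\log2N<\infty.
$$
Let $\alpha\uparrow\frac12$ along a sequence and use the periodicity in $t$. We find that for almost every $t\in\R$ and all $0<\alpha<\frac12$, we have $\sup_x|W_N(x,t)|\leq C_{t,\alpha}N^{-\alpha}$.

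Fix such a $t$. By \eqref{bv}, the part of $v(\cdot,t)$ with frequencies $N\leq|k|<2N$ is
$$
v_N(x)=\frac1{2\pi i}\int_\T\big[W_N(x-y,t)-W_N(y-x,t)\big]\,dg(y).
$$
Hence $\|v_N\|_{L^\infty}\les N^{-\alpha}$, and $\|v_N'\|_{L^\infty}\les N^{1-\alpha}$ by Bernstein's inequality. It follows that
$$
|v(x+\delta,t)-v(x,t)|\les\sum_NN^{-\alpha}\min(1,N|\delta|)\les|\delta|^\alpha.
$$
This proves Theorem~\ref{holder}, and the proof of Theorem~\ref{main} is complete.

\vskip 0.1in
\noindent
{\bf Remark 1.} It was shown in \cite{CET} that in part ii) both graphs have dimension $\frac32$ for almost every $t$. This also follows quickly from the above. Suppose that it fails for $\Re u$, and let $w=2\Re(e^{iPt}v)$. By Lemma~\ref{dim} and \eqref{reg}, there are $s>\frac12$ and a set $G$ of finite positive measure on which $\|w(\cdot,t)\|_{H^s}$ is bounded. By the Riemann--Lebesgue lemma, as $|k|\to\infty$,
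\begin{align*}
\int_G|\widehat w(k,t)|^2dt&=\int_G\big|e^{2i(P-k^2)t}\,\widehat g(k)+\overline{\widehat g(-k)}\big|^2dt\\
&=\big(|G|+o(1)\big)\big(|\widehat g(k)|^2+|\widehat g(-k)|^2\big).
\end{align*}
Multiplying by $\la k\ra^{2s}$ and summing gives $g\in H^s$, a contradiction. For $\Im u$, replace $g$ by $ig$.

\vskip 0.1in
\noindent
{\bf Remark 2.} The smoothing theorems of \cite{ET,EGT} apply to a wider range of Sobolev data than Theorem~\ref{smooth}, and we do not reprove them. Our argument is short because data of bounded variation and the multiplier $\la m\ra^{-1}$, which comes from the integration by parts, lie in the same algebra $\ma$.

\end{document}
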